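\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\mfo}{\mathfrak{o}}
\newcommand{\mfA}{\mathfrak{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Representation growth of $\SL_4(D)$]{The representation growth of
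$\SL_4$ over $p$-adic division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a central division algebra of degree $d\geq2$ over a finite
extension of $\mathbb{Q}_p$. We prove that the representation zeta function
of every compact open subgroup of $\SL_4(D)$ has abscissa of convergence
exactly $4d^2/(16d^2-1)$.

The proof needs no classification of the representations. It rests on a
criterion, valid for every inner form of $\SL_n$, which reduces upper bounds
for the abscissa to an inequality for Lagrangian subalgebras of a matrix
algebra over the dual numbers.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb{Q}_p$, with ring of integers $\mfo$
and residue field of order $q$. Let $D$ be a central division algebra of
degree $d$ over $F$, let $m\geq2$, and put $n=md$. For a compact open subgroup
$G$ of $\SL_m(D)$, the abscissa of convergence $\alpha(G)$ of the series
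\[
\zeta_G(s)=\sum_{\pi\in\Irr(G)}(\dim\pi)^{-s}
\]
is the exponent of growth of the number of irreducible smooth representations
of $G$ of bounded dimension. It does not depend on the choice of $G$.

For $D=F$, the best understood representations are the regular ones. Those of
$\GL_n(\mfo)$ were constructed in full by Stasinski and Stevens \cite{SS},
after work of Shintani, Hill, and Krakovski, Onn and Singla. Up to twist,
there are roughly $q^{(n-1)i}$ of them at level $i$, of dimension roughly
$q^{n(n-1)i/2}$, so they account for an exponent $2/n$. Classifying the other
representations is a wild problem, and the abscissa measures how numerous they
are.

Larsen and Lubotzky \cite{LL} showed that $2/n$ is the true exponent for the
anisotropic group $\SL_1(D)$, but that $\alpha(G)\geq1/15$ for all isotropic
groups. For $\SL_n(\Z_p)$, Aizenbud and Avni \cite{AA} proved the upper bound
$22$, which Budur \cite{Budur} lowered to $2$. The exact values for isotropic
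groups that we have found in the literature come from computations of the zeta
function in small dimension: $1$ for $\SL_2(\mfo)$ (Jaikin-Zapirain
\cite{Jaikin}), $2/3$ in type $A_2$ (Avni, Klopsch, Onn and Voll \cite{AKOV}),
and $1/2$ for $\SL_4(\mfo)$ with $p$ odd (Zordan \cite{Zordan}).

In this paper we determine the abscissa for a family of groups of $F$-rank
three and unbounded dimension. For $m=4$, every $d\geq2$ and every $F$, we
prove that
\[
\alpha(G)=\frac{4d^2}{16d^2-1}=\frac{n^2}{4(n^2-1)}.
\]
The lower bound and the criterion behind the upper bound are proved for all
$m$ and $D$. We have not been able to verify the criterion with the sharp
constant in general. In particular, the exact value for the split groups
$\SL_n(\mfo)$, which is the natural goal, is not obtained here.

The orbit method expresses $\alpha(G)$ through a $p$-adic integral, and a
resolution of singularities, used as in Igusa's theory \cite{Igusa}, provides
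a family of orbits with the largest rate of growth. We compare this family
with those obtained by slightly lowering its level and moving the base point
in the building. None of them can grow faster, and this turns out to be a
condition on a single finite dimensional algebra $\Gamma$. The algebra
$\Gamma$ refines the reduction of the centraliser, called the shadow in
\cite{AKOV2}, and it is Lagrangian in the sense familiar from Drinfeld's
theory of Poisson homogeneous spaces \cite{Drinfeld}. Testing $\Gamma$ against
gradings is in the spirit of the Hilbert--Mumford criterion, and the passage
between divisors and arcs is standard in the study of log canonical thresholds
\cite{ELM}.

\subsection*{Organisation of the paper}
Section~\ref{sec:integral} introduces the integral and proves the lower bound.
Section~\ref{sec:arcs} proves the criterion
(Proposition~\ref{prop:criterion}). Section~\ref{sec:four}, which opens with
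an overview and uses only linear algebra, verifies the criterion for $m=4$ and
ends with the main result, Theorem~\ref{thm:main}. Section~\ref{sec:remarks}
contains some concluding remarks.

\subsection*{Notation and conventions}
We write $A=\M_m(D)$, $\tr$ for its reduced trace, and $\mfg=\ker\tr$. Thus
$\dim_FA=n^2$ and $A=F\oplus\mfg$. We let $\mfo_D$ be the maximal order of
$D$, $\mfA=\M_m(\mfo_D)$, and $\varpi$, $\Pi$ be uniformisers of $F$, $D$. We
fix a non-trivial character $\psi$ of $F$ which is trivial on $\mfo$. A
subscript, as in $A_k$, denotes extension of scalars from $F$. The length of a
module is denoted by $\len$, and $[X,Y]$ is the span of the commutators
$xy-yx$ with $x\in X$ and $y\in Y$.

\section{An integral and a lower bound}\label{sec:integral}

For $x\in A$, put
\[
\Delta(x)=\bigl[\mfA:\{z\in\mfA\mid[x,z]\in\mfA\}\bigr].
\]
By the theory of elementary divisors, $\Delta(x)$ is the largest absolute
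value of a minor of $\ad x$ in an $\mfo$-basis of $\mfA$, the empty minor $1$
included. It depends only on the image of $x$ in $A/F\cong\mfg$.

\begin{lem}\label{lem:integral}
The number $\alpha(G)$ is the infimum of the $s>0$ for which
\[
I(s)=\int_{\mfg}\Delta(x)^{-1-s/2}\,dx
\]
is finite.
\end{lem}

\begin{proof}
The abscissa is unchanged on passing to a subgroup of finite index
\cite[Corollary~3.4]{Avni}. We may therefore take $G=\exp\mfl$, where
$\mfl=p^j(\mfg\cap\mfA)$ and $j$ is large. The orbit method (\cite{Howe}; see
also \cite[Section~3]{AKOV}) then gives
\[
\zeta_G(s)=\sum_{\chi}[\mfl:\Rad\chi]^{-1-s/2},
\]
where $\chi$ runs over the continuous characters of $\mfl$, and $\Rad\chi$ is
the radical of the form $\chi([y,z])$. These characters are
$\chi_x(y)=\psi(\tr xy)$, for $x\in\mfg/\mfl^{\perp}$, and
$\Rad\chi_x=\{z\in\mfl\mid[x,z]\in\mfl^{\perp}\}$. Changing the source and
target lattices alters such an index by a factor bounded independently of $x$.
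Hence $[\mfl:\Rad\chi_x]/\Delta(x)$ lies between two positive constants.
\end{proof}

The following construction is in the spirit of the one used by Larsen and
Lubotzky \cite{LL} for their bound $1/15$.

\begin{prop}\label{prop:lower}
We have $\alpha(G)\geq\lfloor m^2/4\rfloor d^2/(n^2-1)$.
\end{prop}

\begin{proof}
Let $u=\lfloor m/2\rfloor$, $b\geq1$ and $\Lambda=\mfo_D^m$. Consider the
right $\mfo_D$-lattices $\Lambda'\subset\Lambda$ with
$\Lambda/\Lambda'\cong(\mfo_D/\varpi^b)^u$. Taking graphs of homomorphisms, we
see that there are at least $q^{bu(m-u)d^2}$ of them. For each one, let
$\mfA'=\End\Lambda'$, and let $X(\Lambda')$ be the image in $A/F$ of the set
of $x$ such that $\varpi^{2b}x$ lies in $\mfA'$ and acts irreducibly on the
$\mfo_D/\Pi$-vector space $\Lambda'/\Lambda'\Pi$. Conjugation preserves Haar
measure, so $X(\Lambda')$ has measure $c_0q^{2b(n^2-1)}$, for a constant
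$c_0>0$.

These sets are disjoint. Indeed, let $x$ be as above, and suppose that
$\varpi^{2b}(x+a)$ preserves another of our lattices $\Lambda''$, where
$a\in F$. Comparing eigenvalues gives $\varpi^{2b}a\in\mfo$, so $\varpi^{2b}x$
preserves $\Lambda''$. By irreducibility and Nakayama's lemma,
$\Lambda''=\Lambda'\Pi^j$ for some $j$, and $j=0$ because both lattices have
the same index in $\Lambda$.

For such an $x$, the alternating form $\psi(\tr x[y,z])$ on $\mfA$ is trivial
on the subgroup $\mfo+\varpi^b\mfA'$, which has index $q^{b(n^2-1)}$. Its
radical therefore has index at most $q^{2b(n^2-1)}$, so
$\Delta(x)\leq c_1q^{2b(n^2-1)}$ for a constant $c_1$. It follows that $I(s)$
is at least a positive constant, independent of $b$, times
\[
q^{b(u(m-u)d^2-s(n^2-1))}.
\]
Letting $b\to\infty$ proves the result.
\end{proof}

\section{Arcs and Lagrangian subalgebras}\label{sec:arcs}

Call a finitely generated field extension $k$ of $F$ \emph{admissible} if
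$D_k$ is a division algebra, that is, if the reduced norm of $D$ has no
non-trivial zero over $k$. This property is preserved by adjoining
indeterminates.

An \emph{arc} is an element $x\in\mfg\otimes_Fk((t))$, with $k$ admissible.
Put $O=k[[t]]$. The \emph{basic derivations} of $k((t))$ are $t\,d/dt$ and the
$F$-derivations of $k$, the latter acting on coefficients. A basic derivation
$\partial$ preserves $O$, and $\partial u/u\in O$ for all $u\neq0$. Let $T(x)$
be the $O$-module generated by $x$ and the elements $\partial x$, for
$\partial$ basic. Define
\begin{align*}
Z(x)&=\{z\in A_O\mid[x,z]\in A_O\},&\lambda(x)&=\len A_O/Z(x),\\
L(x)&=\{z\in Z(x)\mid\tr(zT(x))\subseteq O\},&\mu(x)&=\len Z(x)/L(x).
\end{align*}
Informally, $x$ is the generic member of a family of orbits, $\lambda(x)$ is
the dimension of each orbit, and $\mu(x)$ is the number of parameters of the
family. The lattice dual to $Z(x)$ under the trace form is $A_O+[x,A_O]$, so
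\begin{equation}\label{eq:dual}
\lambda(x)+\mu(x)=\len\bigl(\mfg_O+[x,A_O]+T(x)\bigr)/\mfg_O.
\end{equation}

\begin{lem}\label{lem:arcs}
Let $x$ be an arc.
\begin{enumerate}
\item $Z(x)$ is an $O$-algebra, and $L(x)\supseteq O+[Z(x),Z(x)]$.
\item Replacing $x$ by $gxg^{-1}+v$, where $g\in A_k^{\times}$ and
$v\in\mfg_k$, changes neither $\lambda(x)$ nor $\mu(x)$.
\item Substituting $t=\tau^M$ multiplies $\lambda(x)$ and $\mu(x)$ by $M$.
\end{enumerate}
\end{lem}

\begin{proof}
The Leibniz rule shows that $Z(x)$ is an algebra, and $O\subseteq L(x)$
because $T(x)$ is traceless. If $y,z\in A_O$ and one of them lies in $Z(x)$,
then $\tr(x[y,z])\in O$. So for $y,z\in Z(x)$ and $\partial$ basic,
\[
\tr(\partial x\,[y,z])=\partial\tr(x[y,z])-\tr(x[\partial y,z])
-\tr(x[y,\partial z])\in O.
\]
This proves (i). In (ii), after conjugating back by $g$, the algebra $Z(x)$ is
unchanged, and the generators of $T(x)$ change by elements of $A_O+[x,A_O]$,
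which pair integrally with $Z(x)$. In (iii), all the modules are replaced by
their extensions to $k[[\tau]]$.
\end{proof}

\begin{lem}\label{lem:extremal}
There is an arc $x_0$ with $\lambda(x_0)>0$ such that the ratio
$\theta_0=\mu(x_0)/\lambda(x_0)$ satisfies
\[
\alpha(G)\leq2\theta_0\qquad\text{and}\qquad
\mu(x)\leq\theta_0\lambda(x)\quad\text{for every arc }x.
\]
\end{lem}

\begin{proof}
Let $N=\dim\mfg$. By Hironaka's theorem \cite{Hironaka}, there is a smooth
projective $F$-variety $Y$, with a birational morphism to the projective
completion of $\mfg$ and a simple normal crossings divisor $\sum H_i$, such
that the minors of $\ad x$ (including $1$) generate the fractional ideal
$\mathcal{O}_Y(\sum\lambda_iH_i)$, and the form $dx$ has divisor
$-\sum(N_i+1)H_i$. Here $\lambda_i\geq0$. If $\lambda_i=0$, then $x$ is
regular along $H_i$, so $N_i<0$.

Let $\rho$ be the maximum of $N_i/\lambda_i$ over the $i$ for which
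$\lambda_i>0$ and the function field $F(H_i)$ is admissible. The hyperplane at
infinity gives one such $i$. If a point $y\in H_i$ has admissible residue
field, then $F(H_i)$ is admissible. Indeed, $H_i$ is regular at $y$, so there
is an $F$-place from $F(H_i)$ to the residue field of $y$, and a projective
zero of the reduced norm would specialise along it.

Near a point of the compact manifold $Y(F)$, the integrand of $I(s)$ becomes a
constant times $\prod_i|u_i|^{\lambda_i(1+s/2)-N_i-1}$, where the $u_i$ are
local coordinates defining the $H_i$ through that point. All these $H_i$ have
admissible function fields. Thus $I(s)$ is finite when $1+s/2>\rho$.

Next we show that $\lambda(x)+\mu(x)\leq\rho\lambda(x)$ for every arc $x$.
Adjoin to $k$ an indeterminate $a$ and the coordinates of generic elements
$g\in A$ and $v\in\mfg$. Over the resulting admissible field $k'$, consider
the arc $\tilde{x}=agxg^{-1}+v$. We have $\lambda(\tilde x)=\lambda(x)$, and
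the span of the basic derivatives of $\tilde{x}$ contains the $g$-conjugate of
$\mfg_O+[x,A_O]+T(x)$. By \eqref{eq:dual}, there are basic derivations
$\partial_1,\dots,\partial_N$ such that
\[
\operatorname{val}\det(\partial_1\tilde{x},\dots,\partial_N\tilde{x})
\leq-\lambda(x)-\mu(x).
\]
In particular, the coordinates of $\tilde x$ are algebraically independent
over $F$, and $\tilde{x}$ lifts to a $k'[[t]]$-point of $Y$. Its centre has
admissible residue field. Choose \'etale coordinates $u_1,\dots,u_N$ there,
such that $u_1,\dots,u_b$ define the $H_i$ through the centre. Up to a unit,
the determinant above equals
\[
\prod_{i\leq b}u_i^{-N_i}\cdot
\det\Bigl(\frac{\partial_ju_1}{u_1},\dots,\frac{\partial_ju_b}{u_b},
\partial_ju_{b+1},\dots,\partial_ju_N\Bigr)_{j},
\]
and the last factor is integral. Hence
\[
\lambda(x)+\mu(x)\leq\sum_{i\leq b}N_i\operatorname{val}u_i
\leq\rho\sum_{i\leq b}\lambda_i\operatorname{val}u_i=\rho\lambda(x).
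\]

Finally, let $H_i$ attain the maximum $\rho$. Choose a local equation $t$ of
$H_i$ and functions $u_2,\dots,u_N$ lifting a transcendence basis of
$k=F(H_i)$. By Hensel's lemma, the completion of $F(Y)$ along $H_i$ is
$k((t))$, with a coefficient field containing $F(u_2,\dots,u_N)$. The generic
point of $\mfg$ thus defines an arc $x_0$, with $\lambda(x_0)=\lambda_i$. Its
derivatives under $t\,d/dt$ and the $\partial/\partial u_j$ have determinant
of valuation $-N_i$, so $\lambda(x_0)+\mu(x_0)\geq N_i$ by \eqref{eq:dual}.
Therefore $\mu(x_0)/\lambda(x_0)=\rho-1$, and both assertions follow.
\end{proof}

Let $k$ be admissible, and let $A_k[\eps]=A_k\oplus\eps A_k$, with $\eps^2=0$.
This algebra carries the non-degenerate symmetric form
\[
\langle z+\eps\xi,\,z'+\eps\xi'\rangle=\tr(z\xi'+\xi z').
\]
We call $z$ the \emph{constant part} of $z+\eps\xi$. A \emph{Lagrangian
subalgebra} is a $k$-subalgebra $\Gamma\subset A_k[\eps]$ which contains $1$
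and is totally isotropic of dimension $n^2$. It is \emph{proper} if its
constant parts do not fill $A_k$.

A \emph{weight} is a pair $(r,h)$, with $r$ a positive integer and $h\in\Z^m$.
It grades $A_k[\eps]$: the $(i,j)$ matrix entry has degree $h_j-h_i$, and
$\eps$ has degree $r$. The \emph{leading term} of a non-zero element is its
non-zero component of lowest degree. For a subspace $X$, we let
$\gr X=\bigoplus_j\gr_jX$ be the span of the leading terms of its elements.
Put
\[
\delta(\Gamma)=\sum_jj\dim\gr_j\Gamma,\qquad
\varphi(\Gamma)=\sum_{j<r}(r-j)
\bigl(\dim\gr_j\Gamma-\dim\gr_j(k+[\Gamma,\Gamma])\bigr).
\]

\begin{prop}\label{prop:criterion}
Let $\theta>0$. Suppose that, for every admissible $k$, every proper
Lagrangian subalgebra has an $A_k[\eps]^{\times}$-conjugate $\Gamma$ such that
\[
\delta(\Gamma)>0\qquad\text{and}\qquad
\varphi(\Gamma)\leq\theta\,\delta(\Gamma)
\]
for some weight. Then $\alpha(G)\leq2\theta$.
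\end{prop}

\begin{proof}
Take $x_0$ and $\theta_0$ as in Lemma~\ref{lem:extremal}. The map
$\iota(z)=z+\eps[x_0,z]$ is a homomorphism of algebras. Its image is totally
isotropic, because $\langle\iota z,\iota z'\rangle=\tr[x_0,zz']=0$. Moreover,
$\iota(Z(x_0))$ is saturated in $A_O[\eps]$. Its reduction modulo $t$ is thus
a Lagrangian subalgebra $\Gamma\cong Z(x_0)/tZ(x_0)$, which is proper since
$\lambda(x_0)>0$. Replacing $x_0$ by $gx_0g^{-1}+v$ conjugates $\Gamma$ by
$(1+\eps v)g$. By Lemma~\ref{lem:arcs}\,(ii), we may therefore assume that
$\Gamma$ itself satisfies the hypothesis, for a weight $(r,h)$.

Let $x$ be obtained from $x_0$ by the substitution $t=\tau^M$, with $M$ large.
From now on, put $O=k[[\tau]]$, $Z=Z(x)$ and $L=L(x)$. Define
\[
w=\diag(\tau^{h_1},\dots,\tau^{h_m}),\qquad A'=wA_Ow^{-1},\qquad
x_1=\tau^rw^{-1}xw.
\]
The map $z\mapsto\tau^rwzw^{-1}$ takes $Z(x_1)$ onto
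\[
Z_1=\{z\in\tau^rA'\mid[x,z]\in A'\}=\iota^{-1}(\mathcal{L}),
\qquad\mathcal{L}=\tau^rA'\oplus\eps A'.
\]
Modulo $[x_1,A_O]$, the module $T(x_1)$ equals $\tau^rw^{-1}T(x)w$. Hence the
same map takes $L(x_1)$ onto $\{z\in Z_1\mid\tr(zT(x))\subseteq O\}$. It
follows that $\mu(x_1)\geq\len(Z\cap Z_1)/(L\cap Z_1)$, that is,
\begin{equation}\label{eq:loss}
\mu(x)-\mu(x_1)\leq\len Z/\bigl((Z\cap Z_1)+L\bigr).
\end{equation}

Choose a basis $(y_i)$ of $\Gamma$ whose leading terms are linearly
independent, of degrees $j_i$, and lift it to a basis $(z_i)$ of $Z(x_0)$.
Then $\iota(z_i)\equiv y_i\pmod{\tau^M}$. The lattice $\mathcal{L}$ is
obtained from $A_O[\eps]$ by multiplying the component of degree $j$ by
$\tau^{r-j}$. For large $M$, the elements $\tau^{r-j_i}\iota(z_i)$ therefore
lie in $\mathcal{L}$ and are linearly independent modulo $\tau\mathcal{L}$. So
the $\tau^{r-j_i}z_i$ form a basis of $Z_1$. As $A'$ and $A_O$ have the same
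volume,
\[
\lambda(x_1)=\len\tau^rA'/Z_1=\lambda(x)+\sum_i(r-j_i)-rn^2
=\lambda(x)-\delta(\Gamma).
\]

For large $M$ we also have $\tau^MZ\subseteq Z_1$. Let $\Gamma_{\geq j}$ be
the span of the $y_i$ with $j_i\geq j$. In the algebra
$Z/\tau^MZ=\bigoplus_{0\leq i<M}\tau^i\Gamma$, the image of $Z\cap Z_1$ is
$\bigoplus_i\tau^i\Gamma_{\geq r-i}$. By Lemma~\ref{lem:arcs}\,(i), the image
of $L$ contains $\bigoplus_i\tau^i(k+[\Gamma,\Gamma])$. The right-hand side of
\eqref{eq:loss} is thus at most
\[
\sum_{i\geq0}\dim\Gamma/\bigl(k+[\Gamma,\Gamma]+\Gamma_{\geq r-i}\bigr)
=\varphi(\Gamma).
\]
Applying Lemma~\ref{lem:extremal} to $x_1$, we obtain
\[
\theta_0\lambda(x)-\varphi(\Gamma)\leq\mu(x_1)
\leq\theta_0\bigl(\lambda(x)-\delta(\Gamma)\bigr).
\]
Hence $\theta_0\delta(\Gamma)\leq\varphi(\Gamma)\leq\theta\delta(\Gamma)$, and
so $\alpha(G)\leq2\theta_0\leq2\theta$.
\end{proof}

\section{Lagrangian subalgebras for \texorpdfstring{$m=4$}{m=4}}\label{sec:four}

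The following hypotheses are in force throughout this section:
\begin{enumerate}
\item $m=4$, $d\geq2$, and $\theta=2d^2/(16d^2-1)$;
\item $k$ is admissible, and we write $D$ and $A$ for $D_k$ and $A_k$;
\item $\Gamma\subset A[\eps]$ is a proper Lagrangian subalgebra.
\end{enumerate}
Dimensions are over $k$ unless stated otherwise. We call $\Gamma$ \emph{good}
if it has a conjugate and a weight with $\delta>0$ and
$\varphi\leq\theta\delta$. Since $\theta>1/8$, it is enough that $\delta>0$
and $8\varphi\leq\delta$.

Here is an overview of the proof that $\Gamma$ is always good. If $\Gamma$ is
local with residue field $k$, and some weight with $r=2$ puts its radical in
positive degrees, then a dimension count gives the constant $\theta$. The
obstruction to such a weight is a cycle of length three or four among the
matrix entries of the radical. A cycle which cannot be removed by conjugation
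produces enough commutators to bring the ratio down to $1/8$. The same bound
holds when $\Gamma$ has a semisimple part larger than $k$.

Given a weight, let $A_j$ be the component of $A$ of degree $j$, and put
$a_j=\dim A_j$ and $\gamma_j=\dim\gr_j\Gamma$.

\begin{lem}\label{lem:degree}
The space $\gr\Gamma$ is a Lagrangian subalgebra, we have
$\gamma_j+\gamma_{r-j}=a_j+a_{j-r}$, and
\[
\delta(\Gamma)=16rd^2-\sum_{j<r/2}(r-2j)(\gamma_j-a_{j-r}).
\]
Moreover, $\gr[\Gamma,\Gamma]\supseteq[\gr\Gamma,\gr\Gamma]$.
\end{lem}

\begin{proof}
The grading is multiplicative, and the form pairs degree $j$ perfectly with
degree $r-j$ and trivially with all other degrees. This gives everything
except the formula for $\delta$. As $a_{-j}=a_j$, the number
$\gamma_j-a_{j-r}$ changes sign under $j\mapsto r-j$, and
$\sum_jja_{j-r}=rn^2$. The formula follows.
\end{proof}

We now put $\Gamma$ in a normal form. By the Wedderburn--Malcev theorem,
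$\Gamma=S\oplus R$, where $R$ is the radical and $S$ is a semisimple
subalgebra, and after conjugating by an element of $1+\eps A$ we have
$S\subseteq A$. Choose a composition series of the right $D$-space $D^4$ under
the constant parts of $\Gamma$, and split it by $S$-stable $D$-subspaces. We
call these subspaces the \emph{blocks}. In a suitable basis, $S$ is block
diagonal and the constant parts of $R$ are strictly block upper triangular. A
weight is \emph{adapted} if $h$ is non-decreasing and constant on each block.

Each block is a simple $S\otimes D^{\mathrm{op}}$-module, and its \emph{type}
is the simple factor $S_i$ of $S$ that acts on it. Let $l_i$ be the number of
blocks of type $S_i$, let $E_i$ be their endomorphism algebra, which is a
division algebra, and let $v_i$ be $d$ times their dimension over $D$. Put
$\sigma_i=\dim S_i$ and $e_i=\dim E_i$, and let $c_i$ be the dimension of the
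common centre of $S_i$ and $E_i$. Write $\sigma=\sum\sigma_i$ and
$c=\sum c_i$. By the double centraliser theorem,
\begin{equation}\label{eq:double}
\sigma_ie_i=v_i^2,\qquad c_i\leq\min\{\sigma_i,e_i\}.
\end{equation}
A non-negative linear combination of $c_i,\sigma_i,e_i$ is therefore bounded
by a function of $\sigma_i$ which is convex on $[1,v_i]$ and on $[v_i,v_i^2]$.
To bound it, we need only evaluate this function at the end points.

Let $C=\prod_i\M_{l_i}(E_i)$ be the centraliser of $S$ in $A$, and put
$\Gamma^C=\Gamma\cap C[\eps]$. Since the Lie algebra $S$ acts semisimply,
$A[\eps]=C[\eps]\oplus[S,A[\eps]]$ and $\Gamma=\Gamma^C\oplus[S,\Gamma]$. The
first decomposition is orthogonal, and it is graded for any adapted weight.
Hence
\begin{equation}\label{eq:reduce}
\varphi(\Gamma)\leq\varphi(\Gamma^C)\qquad\text{for adapted weights},
\end{equation}
where $\varphi(\Gamma^C)$ is defined by the same formula as $\varphi(\Gamma)$.
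The algebra $\Gamma^C$ is the sum of the centre of $S$ and $R^C=R\cap C[\eps]$,
and it is the product of its intersections with the $\M_{l_i}(E_i)[\eps]$. We
put $\gamma^C_j=\dim\gr_j\Gamma^C$.

At most one type has three or more blocks. If there is one, we give it the
index $1$ and write $l=l_1$, $E=E_1$ and $e=e_1$. In this case all the blocks
are $D$-lines. For $z+\eps\xi\in R\cap\M_l(E)[\eps]$, consider the entries
\[
p_0=\xi_{l,1},\qquad p_i=z_{i,i+1}\quad(1\leq i<l).
\]
We call $\Gamma$ \emph{cyclic} if such a type exists and none of the linear
maps $p_0,\dots,p_{l-1}$ is zero.

\begin{lem}\label{lem:cyclic}
If $\Gamma$ is cyclic, then it is good.
\end{lem}

\begin{proof}
Take an adapted weight with $r=l$, for which the blocks of type $S_1$ have
$h$-values $0,1,\dots,l-1$, and the remaining block, if any, has one of these
values. As $k$ is infinite, $\gr_1\Gamma^C$ contains an element $y$ whose $l$
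entries $p_i$ are all non-zero. Then $y^l=\eps\diag(\pi_1,\dots,\pi_l)$, for
conjugate elements $\pi_i\in E^{\times}$. If $\pi_1$ were central, then
$\pi_1^{-1}$ would lie in the centre of $S_1$, and
$\langle y^l,\pi_1^{-1}\rangle$ would be the trace of a non-zero idempotent.
This contradicts isotropy, so $\pi_1$ is not central. In particular
$e\geq4c_1$ and $\sigma_1\leq d^2/4$.

For $0<j<l$, setting $\eps=1$ identifies the component of degree $j$ of
$\M_l(E)[\eps]$ with the set of products $y^j\diag(b_1,\dots,b_l)$, where
$b_i\in E$ and $y$ has become invertible. This respects products of total
degree less than $l$. If such an element commutes with $y$, then $b_1$
commutes with $\pi_1$ and determines the other $b_i$. Hence, for $1\leq j\leq
l-2$,
\[
\gamma^C_j\leq\gamma^C_{j+1},\qquad
\dim[y,\gr_j\Gamma^C]\geq\gamma^C_j-e/2.
\]

Suppose that $l=4$. Isotropy gives $\gamma^C_1+\gamma^C_3\leq4e$ and
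$\gamma^C_1\leq\gamma^C_2\leq2e$, so $\gamma_1\leq4d^2-2e$. By
\eqref{eq:reduce} and Lemma~\ref{lem:degree},
\begin{align*}
\varphi&\leq4(c-1)+3\gamma_1^C+2(\gamma_2^C-\gamma_1^C+\tfrac e2)
+(\gamma_3^C-\gamma_2^C+\tfrac e2)\leq4(c-1)+\tfrac{15}{2}e,\\
\delta&=64d^2-4\sigma-2(\gamma_1-d^2)\geq58d^2+4e-4\sigma.
\end{align*}
We need $32(c-1)+56e+4\sigma\leq58d^2$. If $\sigma=1$, the left-hand side is
$56d^2+4$. If $\sigma\geq2$, it is at most $64e+d^2\leq33d^2$.

Suppose that $l=3$. Then $\gamma_1^C+\gamma_2^C\leq3e$ and
$\gamma_1^C\leq3e/2$. Also $\gamma_0\leq\sigma+d^2$ and
$\gamma_1-a_{-2}\leq a_1-3e/2\leq4d^2-3e/2$. In the same way as before,
\[
\varphi\leq3(c-1)+\tfrac72e,\qquad\delta\geq41d^2+\tfrac32e-3\sigma.
\]
We need
\[
\bigl(24(c_1-1)+\tfrac{53}{2}e+3\sigma_1\bigr)+3(8c_2+\sigma_2)\leq41d^2.
\]
The first bracket equals $\frac{53}{2}d^2+3$ if $\sigma_1=1$, and is at most
$\frac{65}{2}e+\frac34d^2\leq17d^2$ otherwise. By \eqref{eq:double},
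$8c_2+\sigma_2\leq\max\{9d,d^2+8\}\leq3d^2+6$. The sum is thus at most
$\frac{71}{2}d^2+21\leq41d^2$.
\end{proof}

\begin{lem}\label{lem:nonlocal}
If $\Gamma$ is not cyclic and $S\neq k$, then $\Gamma$ is good.
\end{lem}

\begin{proof}
Consider an adapted weight with $r=2$ for which the constant parts of $R^C$
have positive degree. This condition is automatic if blocks of the same type
have different $h$-values. Let $z_0$ be the dimension of the space of degree
zero components of the constant parts of $R$, and let $C_j=C\cap A_j$. We have
$\gamma_1^C\leq\dim C_1$ by isotropy, $\gamma_0^C\leq c+\dim C_{-2}$, and
$\gamma_j^C\leq\dim C_{j-2}$ for $j<0$. Similarly,
$\gamma_0\leq\sigma+z_0+a_{-2}$, and $\gamma_j\leq a_{j-2}$ for $j<0$. Thus
\[
\varphi\leq2(c-1)+W,\qquad\delta\geq2(16d^2-\sigma-z_0),\qquad
\text{where }W=\sum_{j\geq1}j\dim C_j.
\]
If $p_0=0$ and the blocks of type $S_1$ have values $0,\dots,l-1$, then the
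term $j=l-1$ may be omitted from $W$. It suffices to find a weight with
\begin{equation}\label{eq:test}
8(c-1)+4W+\sigma+z_0\leq16d^2.
\end{equation}
Indeed, $\delta>0$ then follows if $W>0$, and we shall have $W=0$ only when
$z_0=0$, in which case it follows from the properness of $\Gamma$.

For a type whose blocks are lines, \eqref{eq:double} and $d\geq2$ give
\begin{equation}\label{eq:costs}
8c_i+\sigma_i\leq3d^2+6,\quad
8c_i+4e_i+\sigma_i\leq4d^2+10,\quad
8c_i+8e_i+\sigma_i\leq8d^2+9.
\end{equation}
For a type whose blocks are planes, $8c_i+\sigma_i\leq6d^2+12$.

\emph{All $l_i$ are equal to $1$.} Give the blocks distinct values, so that
$W=z_0=0$. Over an algebraic closure, $S$ is a product of $c$ matrix algebras
inside $\M_n$, so $\sigma\leq(n-c+1)^2+c-1$. Hence
$n^2-\sigma\geq(c-1)(2n-c)\geq8(c-1)$, which is \eqref{eq:test}.

\emph{There are two planes of the same type.} Take $h=(0,0,1,1)$. Then $z_0=0$,
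$W=4d^2/\sigma$, $c\leq2d$ and $2\leq\sigma\leq4d^2$. The left-hand side of
\eqref{eq:test} is at most $(16d-8)+(8d^2+2)\leq16d^2$.

\emph{The largest $l_i$ is $2$, and the repeated blocks are lines.} If blocks
of the same type are always adjacent, give the blocks consecutive values.
Otherwise take $h=(0,0,1,1)$ if all the blocks are lines, and $h=(0,0,0,1)$ if
a plane separates two lines. In each case the values on two blocks of the same
type differ by $1$, and $z_0\leq2d^2$. By the bounds above, the left-hand side
of \eqref{eq:test} is at most
\[
(4d^2+10)+(6d^2+12)-8+2d^2=12d^2+14\leq16d^2.
\]

\emph{We have $l=3$.} If $p_0=0$, give the three blocks of type $S_1$ the
values $0,1,2$. If $p_1=0$, use $0,0,1$, and if $p_2=0$, use $0,1,1$. Give the
fourth block one of the values used, keeping $h$ non-decreasing. We can take
$W=2e$, and $z_0\leq3d^2$. By \eqref{eq:costs}, the left-hand side of
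\eqref{eq:test} is at most $14d^2+7\leq16d^2$.

\emph{We have $l=4$.} Here $2\leq\sigma\leq d^2$ and $e\leq d^2/2$. If
$p_2=0$, take $h=(0,1,1,2)$, so that $W=6e$ and $z_0\leq d^2$. If $p_0=0$,
take $h=(0,1,2,3)$, with $W=7e$ and $z_0=0$. In the latter case
$\gamma_{-1}\leq a_{-3}-e$, so the lower bound for $\delta$ improves by $4e$,
and we may subtract $2e$ from the left-hand side of \eqref{eq:test}. In both
cases it suffices that $8(c-1)+24e+\sigma\leq15d^2$. By \eqref{eq:double}, the
left-hand side is at most
\[
\max\{12d^2+10,\ 33d-8,\ d^2+24\}\leq15d^2.
\]

Finally, suppose that $l=4$ and that $p_1=0$ or $p_3=0$. Now take $r=3$, with
$h=(0,0,1,2)$ or $h=(0,1,2,2)$, respectively. The component of degree $1$ of
$C[\eps]$ has dimension $5e$, so $\gamma_1^C+\gamma_2^C\leq5e$. It is not
contained in $\gr\Gamma$, since a product of three of its matrix units pairs
non-trivially with $1$. As $\gr_1\Gamma^C$ is a vector space over the centre
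of $S$, we get $\gamma_1^C\leq5e-c$. Moreover, $\gamma_0\leq\sigma+d^2-e$ and
$\gamma_1-a_{-2}\leq a_1=3d^2$. Therefore
\[
\varphi\leq3(c-1)+2\gamma_1^C+\gamma_2^C\leq2c-3+10e,\qquad
\delta\geq42d^2+3e-3\sigma.
\]
The inequality $8\varphi\leq\delta$ follows, because \eqref{eq:double} gives
\[
16c-24+77e+3\sigma\leq\max\{\tfrac{77}{2}d^2+14,\ 96d-24,\ 3d^2+69\}
\leq42d^2.\qedhere
\]
\end{proof}

It remains to treat the case $\Gamma=k\oplus R$. Attach to $\Gamma$ a directed
graph on $\{1,2,3,4\}$, with an edge $i\to j$ of \emph{cost} $0$ if
$z_{ij}\neq0$ for some $z+\eps\xi\in R$, and an edge $i\to j$ of cost $1$ if
$\xi_{ij}\neq0$ for some such element. A weight $(r,h)$ puts $R$ in positive
degrees if and only if every edge satisfies
\begin{equation}\label{eq:edge}
h_j-h_i+r\cdot\mathrm{cost}\geq1.
\end{equation}
By the usual shortest path argument, for a given $r$ these inequalities have
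an integral solution $h$ if and only if the length of every simple cycle is at
most $r$ times its cost.

\begin{lem}\label{lem:extreme}
Let $\Gamma=k\oplus R$, not necessarily in normal form. Suppose that every
simple cycle has positive cost, and that those of cost $1$ have length at most
$2$. Then $\Gamma$ is good.
\end{lem}

\begin{proof}
Simple cycles have length at most $4$, so \eqref{eq:edge} has a solution with
$r=2$. Then $\gamma_0=1$, and $\gamma_j=0$ for $j<0$. By
Lemma~\ref{lem:degree}, $\delta\geq2(16d^2-1)$ and $\varphi\leq\gamma_1=a_1$.
An entry of degree $1$ joins an index with $h_i$ even to one with $h_i$ odd,
and there are at most four such pairs of indices. So $a_1\leq4d^2$, and
$\varphi\leq\theta\delta$.
\end{proof}

\begin{lem}\label{lem:local}
If $\Gamma$ is not cyclic and $S=k$, then $\Gamma$ is good.
\end{lem}

\begin{proof}
In the normal form, the constant parts of $R$ are strictly upper triangular.
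So there is no cycle of cost $0$, and since $\Gamma$ is not cyclic, there is
no cycle of length $4$ and cost $1$. Thus \eqref{eq:edge} has a solution with
$r=3$. By Lemma~\ref{lem:extreme}, we may assume that there is a triangle of
cost $1$. Equality holds in \eqref{eq:edge} along it, so we can normalise $h$
to take the values $0,1,2$ on its vertices. The lower bounds which
\eqref{eq:edge} imposes on the fourth value are at most $3$, and the upper
bounds are at least $-1$. We may therefore choose that value in $[-1,3]$.

Then $A_j=0$ for $|j|>3$. Setting $\eps=1$ identifies the components of
$A[\eps]$ of degrees $1$ and $2$ with those of the $\Z/3$-grading of $A$
defined by $h$, compatibly with products of two elements of degree $1$.
Grouping the coordinates according to $h$ modulo $3$, we get
$D^4=U\oplus U'\oplus U''$, with $U$ a plane and $U',U''$ lines, labelled so
that an element $y$ of degree $1$ is a triple of $D$-linear maps
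\[
U'\xrightarrow{\ a(y)\ }U\xrightarrow{\ b(y)\ }U''\xrightarrow{\ g(y)\ }U'.
\]
These triples form a space of dimension $5d^2$. Put $Y=\gr_1\Gamma$. For
$y\in Y$, isotropy gives $\tr(y^3)=\langle y^2,y\rangle=0$. Because of the
triangle, the set $Y^{\circ}$ of $y\in Y$ for which $a(y)$, $b(y)$ and $g(y)$
are all non-zero is Zariski open and dense in $Y$.

For $y\in Y^{\circ}$, let $K(y)=\{y'\in Y\mid[y,y']=0\}$. We claim that
$\Gamma$ is good as soon as
\begin{equation}\label{eq:small}
\dim K(y)\leq d^2/2\qquad\text{for some }y\in Y^{\circ}.
\end{equation}
The kernel of $y$ on $D^4$ is a line in $U$, so left multiplication by $y$ has
a kernel of dimension $d^2$ in degree $1$. Hence
$\gamma_1-d^2\leq\gamma_2=5d^2-\gamma_1$, that is, $\gamma_1\leq3d^2$. Since
$a_{-2}\geq d^2$, we get
\begin{align*}
\delta&\geq48d^2-3-(\gamma_1-a_{-2})\geq46d^2-3\geq44d^2,\\
\varphi&\leq2\gamma_1+\gamma_2-(\gamma_1-\dim K(y))\leq\tfrac{11}{2}d^2,
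\end{align*}
which proves the claim.

Suppose first that $b(y)a(y)\neq0$ for some $y\in Y^{\circ}$. Then
$U=\im a(y)\oplus\ker b(y)$, and $y$ is zero on $\ker b(y)$ and permutes the
three lines $U'$, $\im a(y)$, $U''$ cyclically. An element of $K(y)$ preserves
$\ker y$ and $\im y$, and it vanishes on $\ker y$ because it has degree $1$.
On $\im y$ it is the product of $y$ and an operator of degree $0$ commuting
with $y$. The latter is determined by its restriction to $U'$, which commutes
with $\pi=g(y)b(y)a(y)\in\End U'\cong D$. As $\pi$ is non-zero and traceless,
it is not central. Thus \eqref{eq:small} holds.

We may now assume that $b(y)a(y)=0$ for all $y\in Y$. For $y\in Y^{\circ}$,
let $X(y)$ be the line $\im a(y)=\ker b(y)$.

Suppose that $X(y)$ is a line $X$ independent of $y$. By density, every $a(y)$
maps into $X$ and every $b(y)$ vanishes on $X$. We can make $X$ a coordinate
line by conjugating $\Gamma$ by a unit of degree $0$. If $h$ is constant on
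$U$, we use an element of $\GL(U)$. Otherwise its two values on $U$ differ by
$3$, and we use $1+\eps v$ with $v\in A_{-3}$. This acts in degree $1$ as
conjugation by $1+v$, and the elements $1+v$ fix one coordinate line of $U$
and permute all the other lines transitively. After this conjugation,
\eqref{eq:edge} still holds, and the edges for which it is an equality contain
no cycle. Every cycle therefore has length less than three times its cost, and
Lemma~\ref{lem:extreme} applies.

Finally, suppose that $X(y)\neq X(y_1)$ for some $y,y_1\in Y^{\circ}$, chosen
in such an order that $\dim K(y)\leq\dim K(y_1)$. For $u\in U\setminus X(y)$,
the vectors $u,yu,y^2u,y^3u$ form a homogeneous basis of $D^4$, and $y^4=0$.
Embed $D$ as the scalar matrices in this basis. The elements of degree $1$
commuting with $y$ are then the $y\beta$ with $\beta\in D$, so $K(y)=yB$ for a
subspace $B\subseteq D$. Polarising the identity $b(y)a(y)=0$ gives
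\[
b(y')a(y'')+b(y'')a(y')=0\qquad(y',y''\in Y).
\]
Put $f(y')=b(y)a(y')$, and use our basis to identify $\Hom(U',U'')$ with $D$.
Taking $y''=y$ gives $b(y')a(y)=-f(y')$. Taking $y''=y\beta$ then gives
\[
\beta f(y')=f(y')\beta\qquad(\beta\in B,\ y'\in Y).
\]
A non-zero $y'\in K(y_1)$ has $\im a(y')=X(y_1)\neq\ker b(y)$, so $f$ is
injective on $K(y_1)$. Hence $B$ centralises a subspace of $D$ of dimension at
least $\dim B$. Either $\dim B=1$, or $B$ centralises a non-central element.
In both cases \eqref{eq:small} holds.
\end{proof}

\begin{thm}\label{thm:main}
Let $D$ be a central division algebra of degree $d\geq2$ over a finite
extension of $\mathbb{Q}_p$, and let $G$ be a compact open subgroup of
$\SL_4(D)$. Then
\[
\alpha(G)=\frac{4d^2}{16d^2-1}.
\]
\end{thm}

\begin{proof}
The lower bound is Proposition~\ref{prop:lower}. By Lemmas~\ref{lem:cyclic},
\ref{lem:nonlocal} and \ref{lem:local}, every proper Lagrangian subalgebra is
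good, so Proposition~\ref{prop:criterion} gives $\alpha(G)\leq2\theta$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The value in Theorem~\ref{thm:main} depends neither on $F$, whose residue
characteristic may divide $n$, nor on the Hasse invariant of $D$. It is larger
than the regular exponent $2/n$ for every $d\geq2$, beginning with
$16/63>1/4$ for quaternion algebras.

It is natural to ask whether
\[
\alpha(G)=\max\Bigl\{\frac2n,\ \frac{\lfloor m^2/4\rfloor d^2}{n^2-1}\Bigr\}
\]
for all $m$ and $D$, and in particular for $\SL_n(\mfo)$. The inequality
$\geq$ follows from \cite{LL} and Proposition~\ref{prop:lower}, and
Proposition~\ref{prop:criterion} gives a sufficient condition for equality.
The main difficulty in extending Section~\ref{sec:four} already appears at the
end of the proof of Lemma~\ref{lem:local}: the space $\gr_1\Gamma$ may consist
of nilpotent operators without being triangularisable. For $m=4$ this is
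governed by one quadratic identity, and we have no comparable description for
general $m$.

\begin{thebibliography}{99}

\bibitem{AA} A.~Aizenbud and N.~Avni, \emph{Representation growth and rational
singularities of the moduli space of local systems}, Invent. Math.
\textbf{204} (2016), 245--316.

\bibitem{Avni} N.~Avni, \emph{Arithmetic groups have rational representation
growth}, Ann. of Math. \textbf{174} (2011), 1009--1056; arXiv:0803.1331.

\bibitem{AKOV} N.~Avni, B.~Klopsch, U.~Onn and C.~Voll, \emph{Representation
zeta functions of compact $p$-adic analytic groups and arithmetic groups},
Duke Math. J. \textbf{162} (2013), 111--197.

\bibitem{AKOV2} N.~Avni, B.~Klopsch, U.~Onn and C.~Voll, \emph{Similarity
classes of integral $p$-adic matrices and representation zeta functions of
groups of type $A_2$}, Proc. Lond. Math. Soc. \textbf{112} (2016), 267--350.

\bibitem{Budur} N.~Budur, \emph{Rational singularities, quiver moment maps,
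and representations of surface groups}, Int. Math. Res. Not. (2021);
arXiv:1809.05180.

\bibitem{Drinfeld} V.~G.~Drinfeld, \emph{On Poisson homogeneous spaces of
Poisson--Lie groups}, Theoret. and Math. Phys. \textbf{95} (1993), 524--525.

\bibitem{ELM} L.~Ein, R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Contact loci
in arc spaces}, Compos. Math. \textbf{140} (2004), 1229--1244.

\bibitem{Hironaka} H.~Hironaka, \emph{Resolution of singularities of an
algebraic variety over a field of characteristic zero I, II}, Ann. of Math.
\textbf{79} (1964), 109--326.

\bibitem{Howe} R.~Howe, \emph{Kirillov theory for compact $p$-adic groups},
Pacific J. Math. \textbf{73} (1977), 365--381.

\bibitem{Igusa} J.~Igusa, \emph{An introduction to the theory of local zeta
functions}, AMS/IP Studies in Advanced Mathematics 14, 2000.

\bibitem{Jaikin} A.~Jaikin-Zapirain, \emph{Zeta function of representations of
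compact $p$-adic analytic groups}, J. Amer. Math. Soc. \textbf{19} (2006),
91--118.

\bibitem{LL} M.~Larsen and A.~Lubotzky, \emph{Representation growth of linear
groups}, J. Eur. Math. Soc. \textbf{10} (2008), 351--390.

\bibitem{SS} A.~Stasinski and S.~Stevens, \emph{The regular representations of
$\GL_N$ over finite local principal ideal rings}, Bull. Lond. Math. Soc.
\textbf{49} (2017), 1066--1084; arXiv:1611.04796.

\bibitem{Zordan} M.~Zordan, \emph{Poincar\'e series of Lie lattices and
representation zeta functions of arithmetic groups}, preprint, 2017.

\end{thebibliography}

\end{document}
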